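\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\setkomafont{section}{\bfseries\Large}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sco}{\mathbb{K}^\infty}
\newcommand{\stoe}{\mathcal{T}^\infty}
\newcommand{\sus}{\mathscr{S}}
\newcommand{\po}{\otimes_\pi}
\newcommand{\ee}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}
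\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\Large\MakeUppercase{Exact sequences for locally convex Pimsner algebras of general correspondences, with optimal growth conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We establish Pimsner's six-term exact sequence, in every half-exact, diffotopy invariant and stable theory, for locally convex Pimsner algebras of correspondences that need not be Hilbert bimodules, finitely generated or full. The hypothesis is that the elements of the algebra decay faster than its frames grow. This extends a theorem of Gabriel and Grensing on Hilbert bimodules with frames of bounded length and polynomial growth. We also decide whether a growth condition is needed. In periodic cyclic theory it is: any faster growth admits a counterexample, already inside $C^\infty(\mT)$, and for Cuntz--Krieger algebras exponential decay is the exact threshold. In the $K$-theory of Fr\'echet $m$-algebras with a finite frame summing to one, it is not.
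\end{abstract}

\section{Introduction}
The exact sequence of Pimsner and Voiculescu \cite{PV} computes the $K$-theory of a crossed product by $\mZ$ from that of its coefficients. M.~Pimsner \cite{Pim} extended it to the algebra $\mathcal O_E$ of a $C^*$-correspondence $E$, a construction that also yields the Cuntz--Krieger algebras; see \cite{Kat} for general left actions. For cyclic homology one has to pass to dense locally convex subalgebras. Smooth crossed products were treated by R.~Nest \cite{Nest} in periodic cyclic cohomology, by N.~C.~Phillips and L.~B.~Schweitzer \cite{PS} in $K$-theory, and by J.~Cuntz \cite{CuWeyl} in $kk$.

The closest earlier result is due to O.~Gabriel and M.~Grensing (\cite[Section 10]{GG1}, published in revised form as \cite{GG2}). They obtain the sequence for all half-exact, diffotopy invariant and $\sco$-stable functors, under three restrictions. The correspondence is a Hilbert bimodule, so that the coefficient algebra is the whole fixed point algebra of the gauge action. Its tensor powers have frames of bounded length. These frames grow polynomially. Each of the first two restrictions excludes the Cuntz algebras over $\mC$. For rings without topology, general correspondences were recently treated by T.~Lescure \cite{Les}.

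We will replace the three restrictions by one comparison: for some scale $W$ of weights, the frames grow no faster than the weights, while the elements of the algebra decay faster. Theorem \ref{main} then gives Pimsner's sequence, including the covariance ideal and the map $1-[\cE]$. The frames may be infinite, the coefficient algebra non-unital, and the left action neither injective nor compact. The theorem of \cite{GG1,GG2} is a special case with polynomial weights. From \cite{GG1} we take the idea of realizing the Toeplitz algebra of $D$ inside $D\po\stoe$, but we give it a topology that measures word length instead of degree. The quasihomomorphism and the rotation that we use go back to \cite{Cu84,Pim}.

One would like to have no growth condition at all (compare the remark on polynomial growth in \cite[Section 7]{GG1}). For the $K$-theory of Fr\'echet $m$-algebras with a finite frame summing to one we prove this in Theorem \ref{Kth}. Its predecessors are \cite{PS} and the computation for $L^p$ Cuntz algebras in \cite{PhLp}. For general functors it is false. Theorem \ref{sharp} gives a counterexample whenever the growth is allowed to exceed the decay, both being measured by subadditive functions. In particular, polynomial growth in \cite{GG1,GG2} cannot be replaced by any larger rate. Theorem \ref{CK} shows that the length of the frames must be controlled as well. Our hypothesis is thus optimal as a condition on rates; we do not claim that it is necessary for each individual algebra.

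As an application, we construct smooth Pimsner algebras for correspondences given by two coverings of a closed manifold and a vector bundle, and compute their periodic cyclic homology (Theorem \ref{manifold}).

\section{Preliminaries}
Locally convex algebras are complete and have jointly continuous product. Homomorphisms are continuous, the letters $p,q$ denote continuous seminorms, and $0\in\mN$. An $m$-algebra is a locally convex algebra whose topology is given by submultiplicative seminorms. We write $\po$ for the completed projective tensor product and $\sco$ for the rapidly decreasing matrices, so that $B\po\sco$ consists of the rapidly decreasing matrices over $B$. Indexing them by $\mN^2$, or adjoining one more index, gives an isomorphic algebra.

Let $ZB$ be the algebra of smooth functions $[0,1]\to B$ whose derivatives of positive order vanish at $0$ and $1$, and $\sus B$ the ideal of those vanishing there. A diffotopy is a homomorphism into $ZB$. Smooth paths of homomorphisms are tacitly reparametrized to diffotopies.

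\begin{Def}
A functor $H$ from locally convex algebras to abelian groups is
\begin{itemize}
\item diffotopy invariant if it takes the same value on both ends of a diffotopy;
\item $\sco$-stable if the corner embedding induces an isomorphism $\ee\colon H(B)\to H(B\po\sco)$;
\item split exact if it maps extensions split by a homomorphism to short exact sequences;
\item half-exact if it maps extensions with a continuous linear section to sequences that are exact in the middle.
\end{itemize}
\end{Def}

\emph{Throughout, $H$ is diffotopy invariant, $\sco$-stable and split exact.} Then $\ee$ does not depend on the diagonal position of the corner, and $H$ is additive on sums of orthogonal homomorphisms. A half-exact, diffotopy invariant, $\sco$-stable functor is split exact, and it associates to each linearly split extension a six-term exact sequence in $H$ and $H\circ\sus$; see \cite{Cu97,CuWeyl,CT}. Examples are $kk(B,\cdot)$ and $HP_*$. Everything applies, with arrows reversed, to contravariant functors such as $HP^*$.

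The smooth Toeplitz algebra $\stoe$ of \cite{Cu97} consists of the series $\sum c_{k,l}S^k\bar S^l$ with rapidly decreasing coefficients, where $\bar SS=1$. The elements
$$e_{k,l}:=S^k\bar S^l-S^{k+1}\bar S^{l+1},\qquad e:=e_{0,0},$$
are the matrix units of a closed ideal isomorphic to $\sco$.

\section{Morita contexts and quasihomomorphisms}
In this section $B'\subseteq\hat B$ are locally convex algebras. The inclusion is continuous but need not have closed range. The first lemma is a form of the argument in \cite[Lemma 7.2]{CuWeyl}.

\begin{Lem}\label{rotation}
Let $\chi\colon B\to B'$ be a homomorphism and $\xi_\mu,\eta_\mu\in\hat B$. Suppose that
$$b\mapsto(\eta_\mu\chi(b))_\mu,\qquad b\mapsto(\chi(b)\xi_\nu)_\nu,\qquad \chi'\colon b\mapsto(\eta_\mu\chi(b)\xi_\nu)_{\mu,\nu}$$
are continuous maps into the rapidly decreasing $B'$-valued families, and that $\sum_\mu\chi(b)\xi_\mu\eta_\mu\chi(b')=\chi(bb')$. Then $\chi'\colon B\to B'\po\sco$ is a homomorphism and $H(\chi')=\ee\circ H(\chi)$.
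\end{Lem}
\begin{proof}
Adjoin one index. By the hypotheses, the maps
$$b\mapsto\begin{pmatrix}\cos^2\tau\;\chi(b)&\cos\tau\sin\tau\,(\chi(b)\xi_\nu)_\nu\\ \cos\tau\sin\tau\,(\eta_\mu\chi(b))_\mu&\sin^2\tau\;\chi'(b)\end{pmatrix},\qquad 0\le\tau\le\pi/2,$$
are multiplicative and form a diffotopy from $\chi\oplus0$ to $0\oplus\chi'$.
\end{proof}

A quasihomomorphism $(\alpha,\bar\alpha)\colon B\rightrightarrows\hat B\trianglerighteq B'$ is a pair of homomorphisms $B\to\hat B$ such that $\alpha-\bar\alpha$ and the bilinear maps $(b,x)\mapsto\alpha(b)x,\ x\alpha(b)$ on $B\times B'$ are continuous with values in $B'$. Give $B'\oplus B$ the product
$$(x,b)(x',b')=(xx'+\alpha(b)x'+x\alpha(b'),\,bb').$$
This extension of $B$ by $B'$ has the two sections $\sigma(b)=(0,b)$ and $\bar\sigma(b)=(\bar\alpha(b)-\alpha(b),b)$. By split exactness, $H(\sigma)-H(\bar\sigma)$ is a map $H(\alpha,\bar\alpha)\colon H(B)\to H(B')$. The following properties are standard \cite{CT,CMR} and follow directly from this description.

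\begin{Lem}\label{quasi}
\begin{enumerate}
\item $H(\alpha,\bar\alpha)\circ H(\chi)=H(\alpha\chi,\bar\alpha\chi)$ for each homomorphism $\chi$ into $B$.
\item If $\alpha-\bar\alpha$ is a homomorphism orthogonal to $\bar\alpha$, then $H(\alpha,\bar\alpha)=H(\alpha-\bar\alpha)$.
\item Let $(\delta,\bar\delta)$ be a quasihomomorphism from $B$ to $B''$ and $\kappa\colon B'\to B''$ a homomorphism with $\kappa(\alpha(b)x)=\delta(b)\kappa(x)$, $\kappa(x\alpha(b))=\kappa(x)\delta(b)$ and $\kappa\circ(\alpha-\bar\alpha)=\delta-\bar\delta$. Then $H(\kappa)\circ H(\alpha,\bar\alpha)=H(\delta,\bar\delta)$.
\item Both ends of a quasihomomorphism $B\rightrightarrows Z\hat B\trianglerighteq ZB'$ induce the same map.
\end{enumerate}
\end{Lem}

\section{Locally convex Pimsner algebras}
\begin{Def}
A locally convex Pimsner algebra is a locally convex algebra $D$ together with a closed subalgebra $\cA$ and closed $\cA$-subbimodules $\cE,\bar\cE$ such that
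\begin{itemize}
\item $\bar\cE\cE\subseteq\cA$, and $\cA,\cE,\bar\cE$ generate a dense subalgebra;
\item there is a pointwise continuous action $\gamma$ of $\mT$ on $D$, the gauge action, for which $\cA,\cE,\bar\cE$ have degrees $0,1,-1$.
\end{itemize}
We let $F_{k,l}$ be the closed linear span of $\cE^k\bar\cE^l$, with $F_{0,0}:=\cA$. The covariance ideal is the closed ideal $\cI:=\cA\cap F_{1,1}$ of $\cA$.
\end{Def}

The definition of $\cI$ follows the $C^*$-case \cite{Kat}. We do not assume $\cE\bar\cE\subseteq\cA$. From $\bar\cE\cE\subseteq\cA$ we get
\begin{equation}\label{rule}
F_{k,l}F_{m,n}\subseteq F_{k',l'},\qquad\text{where }\ S^k\bar S^lS^m\bar S^n=S^{k'}\bar S^{l'}.
\end{equation}

\begin{Def}
Let $W$ be a set of increasing functions $\mN\to[1,\infty)$. A sequence is $W$-bounded if it is dominated by an element of $W$. We call $W$ a scale if it is closed under products and under multiplication by constants $\ge1$, and if the sequences $1+k$ and $\omega(2k)$, $\omega\in W$, are $W$-bounded.
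\end{Def}

An increasing subadditive function $g$ with $g(k)\ge\log(1+k)$ defines the scale $W_g:=\{c\,\eu^{Ng}\mid c\ge1,\ N\in\mN\}$. For $g(k)=\log(1+k)$ this is the \emph{polynomial scale}, and for $g(k)=k$ the \emph{exponential scale}. The letter $\omega$ always denotes an element of the scale at hand.

A \emph{frame} of degree $k\ge1$ consists of elements $s_{k,i}\in F_{k,0}$ and $t_{k,i}\in F_{0,k}$, $i\ge1$, with
$$\sum_is_{k,i}t_{k,i}\,\xi=\xi\quad(\xi\in F_{k,0}),\qquad\sum_i\eta\,s_{k,i}t_{k,i}=\eta\quad(\eta\in F_{0,k}).$$
Finite frames are extended by zeros. In degree $0$ we use the single pair $s_{0,1}=t_{0,1}=1$ in the unitization $D^+$.

\begin{Def}\label{tame}
We say that $D$ has $W$-decay if there are linear maps $\rho_{k,l}\colon D\to F_{k,l}$ such that $x=\sum\rho_{k,l}(x)$ and, for all $p$ and $\omega$,
$$x\mapsto\sum_{k,l}\omega(k+l)\,p(\rho_{k,l}(x))$$
is a continuous seminorm. We say that $D$ has $W$-growth if it has frames in all degrees such that
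\begin{enumerate}
\item for each $p$ there are $\omega,N$ with $p(s_{k,i})+p(t_{k,i})\le\omega(k)\,i^N$ for all $k,i\ge1$;
\item for all $p,N$ there are $q,\omega$ such that, whenever $x\in F_{m,n}$, $k\le m$ and $l\le n$,
$$\sum_ii^N\big(p(t_{k,i}x)+p(xs_{l,i})\big)\le\omega(m+n)\,q(x).$$
\end{enumerate}
If $D$ has both $W$-decay and $W$-growth, we call it $W$-tame.
\end{Def}

\begin{Rem}\label{finite}
If the frame of degree $k$ has finite length $n_k$, then $W$-growth holds as soon as $n_k$ and all the sequences $\max_i(p(s_{k,i})+p(t_{k,i}))$ are $W$-bounded.

In \cite{GG1,GG2}, $n_k$ is bounded, these sequences are polynomially bounded, and the frames sum to $1$, so that $\cI=\cA$. Moreover $\cE\bar\cE\subseteq\cA$, so the spectral subspaces of $\gamma$ are the $F_{k,0}$ and $F_{0,l}$. Gauge smoothness then says that the Fourier coefficients provide decay for the polynomial scale. Hence the algebras considered there are tame for this scale.
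\end{Rem}

\begin{Rem}\label{Oinfty}
Here is an example with infinite frames. Take the unital algebra with generators $s_i,t_i$ ($i\ge1$) and relations $t_is_j=\delta_{i,j}$. It has the usual basis $s_\mu t_\nu$, indexed by pairs of words. Complete it for the norms $\sum|c_{\mu,\nu}|w(\mu)^Nw(\nu)^N$, where $w(\mu):=\prod_r2\mu_r$. This smooth version of $\mathcal O_\infty$ has $\cA=\mC$, $\cI=0$ and exponential decay.

Number the words of length $k$ by increasing $w$. The position $i$ of $\mu$ satisfies $2^{-k}w(\mu)\le i\le w(\mu)^2$. The first inequality comes from the words $(r,1,\dots,1)$, the second from $\sum_{|\nu|=k}w(\nu)^{-2}\le1$. They give (i) and (ii), respectively, for the frames $(s_\mu,t_\mu)$ and the exponential scale.
\end{Rem}

Suppose that $D$ has $W$-growth, and let $x\in F_{m,n}$, $k\le m$, $l\le n$. Applying (ii) to $t_{k,i}x\in F_{m-k,n}$ and then to $x$, we find for all $p,N$ some $q,\omega$ with
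\begin{equation}\label{double}
\sum_{i,j}(ij)^Np(t_{k,i}\,x\,s_{l,j})\le\omega(m+n)\,q(x).
\end{equation}
Furthermore
\begin{equation}\label{reconstruct}
x=\sum_is_{k,i}t_{k,i}\,x=\sum_jx\,s_{l,j}t_{l,j}.
\end{equation}
Indeed, by (i) and (ii) both series converge absolutely and depend continuously on $x\in F_{m,n}$, and the identities hold on $\cE^m\bar\cE^n$.

\section{Morita contexts for the Toeplitz extension}
We fix a locally convex Pimsner algebra $D$ and a scale $W$. Let $V$ be the complete locally convex space of all families $y=(y_{k,l})$, $y_{k,l}\in F_{k,l}$, for which the seminorms
$$\|y\|_{p,\omega}:=\sum_{k,l}\omega(k+l)\,p(y_{k,l})$$
are finite. It embeds continuously into $D\po\stoe$ in two ways.

\begin{Def}
We set
$$\cT_D:=\Big\{\sum y_{k,l}\otimes S^k\bar S^l\;\Big|\;y\in V\Big\},\qquad C:=\Big\{\sum y_{k,l}\otimes e_{k,l}\;\Big|\;y\in V\Big\},$$
both with the topology of $V$. Let $C_0\subseteq C$ be defined by the conditions $y_{k,l}\in F_{k,l}\cap F_{k+1,l+1}$. We define $\iota\colon\cA\to\cT_D$ by $a\mapsto a\otimes1$, and $\iota_C\colon\cA\to C$ and $\iota_0\colon\cI\to C_0$ by $a\mapsto a\otimes e$.
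\end{Def}

In \eqref{rule} we have $k'+l'\le k+l+m+n$, and $\omega(r+r')\le\omega(2r)\omega(2r')$ for all $r,r'$. It follows that $\cT_D$ and $C$ are locally convex algebras and that $C$ is a continuous $\cT_D$-bimodule. By \eqref{rule}, $C_0$ is a closed ideal of $C$.

\begin{Th}\label{context}
If $D$ has $W$-growth, then $H(\iota_C)\colon H(\cA)\to H(C)$ and $H(\iota_0)\colon H(\cI)\to H(C_0)$ are isomorphisms.
\end{Th}
\begin{proof}
As in \cite{GG1}, put $\Xi_{k,i}:=s_{k,i}\otimes e_{k,0}$ and $\bar\Xi_{k,i}:=t_{k,i}\otimes e_{0,k}$ in $D^+\po\stoe$. For $y\in C$,
$$\bar\Xi_{k,i}\,y=\sum_lt_{k,i}y_{k,l}\otimes e_{0,l},\qquad y\,\Xi_{l,j}=\sum_ky_{k,l}s_{l,j}\otimes e_{k,0},$$
$$\bar\Xi_{k,i}\,y\,\Xi_{l,j}=t_{k,i}y_{k,l}s_{l,j}\otimes e.$$
Given $p,\omega,N$, condition (ii) yields $q,\omega'$ with
$$\sum_{k,i}(1+k)^Ni^N\|\bar\Xi_{k,i}\,y\|_{p,\omega}\le\sum_{k,l}(1+k)^N\omega(l)\,\omega'(k+l)\,q(y_{k,l}),$$
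and the right-hand side is a continuous seminorm on $C$. The second family is estimated in the same way, and the third by \eqref{double}. By \eqref{reconstruct}, $\sum_{k,i}y\,\Xi_{k,i}\bar\Xi_{k,i}\,y'=yy'$. So Lemma \ref{rotation} applies to $\chi=\id_C$.

By \eqref{rule} we have $\chi'=(\iota_C\otimes\id)\circ\theta$ for the homomorphism
$$\theta\colon C\to\cA\po\sco,\qquad y\mapsto(t_{k,i}y_{k,l}s_{l,j})_{(k,i),(l,j)}.$$
Thus $H(\theta)$ is left invertible. Since $\theta\circ\iota_C$ is a corner embedding, $H(\theta)$ and $H(\iota_C)$ are invertible.

For $y\in C_0$ all three families lie in $C_0$, and $\theta(y)$ has entries in $F_{0,0}\cap F_{1,1}=\cI$. The same argument therefore applies to $\iota_0$.
\end{proof}

\section{Equivalence of the Toeplitz and coefficient algebras}
Let $\alpha\colon\cT_D\to D\po\stoe$ be the inclusion and $\bar\alpha(y):=(1\otimes S)y(1\otimes\bar S)$. Then $\alpha-\bar\alpha$ sends $\sum y_{k,l}\otimes S^k\bar S^l$ to $\sum y_{k,l}\otimes e_{k,l}$. Hence we have a quasihomomorphism $(\alpha,\bar\alpha)\colon\cT_D\rightrightarrows D\po\stoe\trianglerighteq C$.

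\begin{Lem}\label{path}
There are $S_\tau,\bar S_\tau\in\stoe$, $0\le\tau\le\pi/2$, with $\bar S_\tau S_\tau=1$, $S_0=S$ and $\bar S_0=\bar S$, such that
$$f_{k,l}(\tau):=S_\tau^k\bar S_\tau^l-S^{k+1}\bar S^{l+1}$$
is a smooth path in $\sco$ from $e_{k,l}$ to $e$. Every continuous seminorm of $C^\infty([0,\pi/2],\sco)$ is bounded on the $f_{k,l}$ by a polynomial in $k+l$.
\end{Lem}
\begin{proof}
View $S$ as the shift on the basis $(\epsilon_k)$ of $\ell^2(\mN)$. Put
$$S_\tau:=S(1-e)+\cos\tau\,Se+\sin\tau\,e$$
and let $\bar S_\tau$ be the adjoint of this isometry. (This is the path of \cite[Lemma 6.2]{Cu97} with the character $S\mapsto1$ applied to its second tensor factor.) We have $S_\tau^k\epsilon_m=\epsilon_{m+k}$ for $m\ge1$, and by induction
$$v_k(\tau):=S_\tau^k\epsilon_0=\sin^k\tau\;\epsilon_0+\cos\tau\sum_{r=1}^k\sin^{k-r}\tau\;\epsilon_r.$$
Therefore $f_{k,l}=v_kv_l^*$. Now $v_k(0)=\epsilon_k$ and $v_k(\pi/2)=\epsilon_0$. The vector $v_k$ is supported in $\{0,\dots,k\}$, and the $N$-th derivatives of its entries are bounded by $(1+k)^N$.
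\end{proof}

The first assertion of the next theorem requires neither frames nor decay.

\begin{Th}\label{toeplitz}
The map $H(\alpha,\bar\alpha)\colon H(\cT_D)\to H(C)$ is left invertible. If $H(\iota_C)$ is an isomorphism, in particular if $D$ has $W$-growth, then $H(\iota)\colon H(\cA)\to H(\cT_D)$ is an isomorphism.
\end{Th}
\begin{proof}
For $y\in V$ write $[y]_{k,l}:=y_{k,l}\otimes S^k\bar S^l\in\cT_D$. Define $\delta_\tau,\bar\delta\colon\cT_D\to\cT_D\po\stoe$ and $\kappa\colon C\to\cT_D\po\sco$ by
$$\delta_\tau(y):=\sum[y]_{k,l}\otimes S_\tau^k\bar S_\tau^l,\qquad\bar\delta(y):=\sum[y]_{k,l}\otimes S^{k+1}\bar S^{l+1},$$
$$\kappa\Big(\sum y_{k,l}\otimes e_{k,l}\Big):=\sum[y]_{k,l}\otimes e_{k,l}.$$
These maps are continuous because polynomials are $W$-bounded. The identity $S^k\bar S^lS^m\bar S^n=S^{k'}\bar S^{l'}$ only uses $\bar SS=1$, so it also holds for $S_\tau,\bar S_\tau$. Hence $\delta_\tau$ is multiplicative. So is $\bar\delta$, the conjugate of $\delta_0$ by $1\otimes S$, and so is $\kappa$, since $S^k\bar S^lS^l\bar S^n=S^k\bar S^n$. By Lemma \ref{path}, the pairs $(\delta_\tau,\bar\delta)$ form a quasihomomorphism
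$$\cT_D\rightrightarrows Z(\cT_D\po\stoe)\trianglerighteq Z(\cT_D\po\sco).$$

Clearly $\kappa\circ(\alpha-\bar\alpha)=\delta_0-\bar\delta$. Let $y=u\otimes S^k\bar S^l$ and $x=v\otimes e_{m,n}$, with $u\in F_{k,l}$ and $v\in F_{m,n}$. If $m<l$, both $\kappa(\alpha(y)x)$ and $\delta_0(y)\kappa(x)$ vanish. If $m\ge l$, both equal
$$(uv\otimes S^{k+m-l}\bar S^n)\otimes e_{k+m-l,n}.$$
Products in the other order are symmetric. Finally, $\delta_{\pi/2}-\bar\delta$ is the corner embedding $y\mapsto y\otimes e$, which is orthogonal to $\bar\delta$. Lemma \ref{quasi} now gives
$$H(\kappa)\circ H(\alpha,\bar\alpha)=H(\delta_0,\bar\delta)=H(\delta_{\pi/2},\bar\delta)=\ee.$$

The same lemma gives $H(\alpha,\bar\alpha)\circ H(\iota)=H(\iota_C)$. If this map is invertible, then so are $H(\alpha,\bar\alpha)$ and $H(\iota)$.
\end{proof}

\section{The kernel and the quotient}
The character $S,\bar S\mapsto1$ of $\stoe$ induces a homomorphism
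$$\pi_D\colon\cT_D\to D,\qquad\sum y_{k,l}\otimes S^k\bar S^l\mapsto\sum y_{k,l}.$$
To say that $D$ has $W$-decay is precisely to say that $\pi_D$ has a continuous linear section. Terms with a negative index are understood to be zero.

\begin{Prop}\label{kernel}
If $D$ has $W$-growth, then $\Ker(\pi_D)=C_0$ as subalgebras of $D\po\stoe$, and their topologies agree.
\end{Prop}
\begin{proof}
For $z\in C_0$ we have
$$\sum z_{k,l}\otimes e_{k,l}=\sum(z_{k,l}-z_{k-1,l-1})\otimes S^k\bar S^l,$$
with $z_{k,l}-z_{k-1,l-1}\in F_{k,l}$. So $C_0$ is continuously included in $\Ker(\pi_D)$.

Conversely, let $y\in\Ker(\pi_D)$. Applying the gauge action gives $\sum\zeta^{k-l}y_{k,l}=0$ for all $\zeta\in\mT$, so the sum of $y$ along each diagonal vanishes. Put
$$z_{k,l}:=\sum_{r\ge0}y_{k-r,l-r}=-\sum_{r\ge1}y_{k+r,l+r}.$$
Then $y_{k,l}=z_{k,l}-z_{k-1,l-1}$. Since $\omega$ is increasing, the second expression shows that
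$$\sum_{k,l}\omega(k+l)\,p(z_{k,l})\le\sum_{m,n}(m+n)\,\omega(m+n)\,p(y_{m,n}).$$

It remains to prove $z_{k,l}\in F_{k,l}\cap F_{k+1,l+1}$, which we do by induction on $\min(k,l)$. By the induction hypothesis, $z_{k,l}=y_{k,l}+z_{k-1,l-1}\in F_{k,l}$. By \eqref{reconstruct}, each $x=y_{k+r,l+r}$ with $r\ge1$ satisfies
$$x=\sum_{i,j}s_{k+1,i}\,(t_{k+1,i}\,x\,s_{l+1,j})\,t_{l+1,j}.$$
The sum over $r,i,j$ converges absolutely by (i) and \eqref{double}, so the identity also holds for $x=z_{k,l}$. For this $x$ the bracket lies in $F_{0,k+1}F_{k,l}F_{l+1,0}\subseteq\cA$. Hence $z_{k,l}\in F_{k+1,l+1}$.
\end{proof}

\section{The six-term exact sequences}
Write $s_i:=s_{1,i}$ and $t_i:=t_{1,i}$. If $D$ has $W$-growth, then by \eqref{double} and \eqref{reconstruct} the left action of $\cI$ defines a homomorphism
$$\phi\colon\cI\to\cA\po\sco,\qquad a\mapsto(t_ias_j)_{i,j}.$$
The same is true whenever the frame of degree one is finite. We put $[\cE]:=\ee^{-1}\circ H(\phi)$ and denote by $1\colon H(\cI)\to H(\cA)$ the map induced by the inclusion.

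\begin{Th}\label{main}
Let $D$ be a locally convex Pimsner algebra that is $W$-tame for some scale $W$. For each half-exact, diffotopy invariant and $\sco$-stable functor $H$, the sequence
\begin{equation}\label{six}
\vcenter{\xymatrix@C=3.2em{H(\cI)\ar[r]^{1-[\cE]}&H(\cA)\ar[r]&H(D)\ar[d]\\
H(\sus D)\ar[u]&H(\sus\cA)\ar[l]&H(\sus\cI)\ar[l]_{1-[\cE]}}}
\end{equation}
is exact. The unlabelled horizontal maps are induced by $\cA\subseteq D$.
\end{Th}
\begin{proof}
By Proposition \ref{kernel} and $W$-decay, $0\to C_0\to\cT_D\to D\to0$ is a linearly split extension. In its six-term sequence we replace $C_0$ by $\cI$ and $\cT_D$ by $\cA$, using Theorems \ref{context} and \ref{toeplitz} for $H$ and $H\circ\sus$. The map $\pi_D\circ\iota$ is the inclusion of $\cA$.

To identify the remaining map, consider $\chi\colon\cI\to\cT_D$, $a\mapsto a\otimes S\bar S$. The restriction of $\iota$ to $\cI$ is the orthogonal sum of $\iota_0$ and $\chi$. Apply Lemma \ref{rotation} to $\chi$ with $\xi_i=s_i\otimes S$ and $\eta_i=t_i\otimes\bar S$. Its hypotheses hold by Definition \ref{tame}(ii), \eqref{double} and \eqref{reconstruct}, and $\chi'=(\iota\otimes\id)\circ\phi$. Thus $H(\chi)=H(\iota)\circ[\cE]$, and $\cI\to C_0\to\cT_D$ induces $H(\iota)\circ(1-[\cE])$.
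\end{proof}

For instance, the algebra of Remark \ref{Oinfty} satisfies $H(D)\cong H(\mC)$.

We turn to the $K$-theory of Fr\'echet $m$-algebras \cite{Ph}. It is diffotopy invariant and $\sco$-stable, and it extends the $K$-theory of Banach algebras. We use the following facts.
\begin{itemize}
\item[(K1)] Every extension of Fr\'echet $m$-algebras gives a six-term exact sequence \cite[Theorem 6.1]{Ph}.
\item[(K2)] A morphism of inverse sequences, whose connecting maps have dense range, induces an isomorphism on the $K$-theory of the limits if it does so at each stage. This follows from the Milnor sequence \cite[Theorem 6.5]{Ph}.
\item[(K3)] The inclusion of a dense, spectrally invariant Fr\'echet $m$-subalgebra into a Banach algebra induces an isomorphism \cite[Lemma 1.1.9]{PS}.
\end{itemize}

\begin{Th}\label{Kth}
Let the locally convex Pimsner algebra $D$ be a unital Fr\'echet $m$-algebra, with $1\in\cA$ and $\sum_{i=1}^ns_it_i=1$ for some $s_i\in\cE$, $t_i\in\bar\cE$. Then $\cI=\cA$, and \eqref{six} is exact in $K$-theory. No growth or decay condition is needed.
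\end{Th}
\begin{proof}
The hypothesis gives $F_{k,l}\subseteq F_{k+1,l+1}$, hence $\cI=\cA$. Products of the $s_i$ and $t_i$ give finite frames in all degrees. By the Banach--Steinhaus theorem, the topology is defined by an increasing sequence $(p_r)$ of gauge invariant submultiplicative seminorms. The $d$-th Fourier coefficient $x_d$ of $x\in D$ lies in the closure of $\bigcup_{k-l=d}F_{k,l}$.

Form $\cT_D$ and $C$ with the polynomial scale, and let $\cT^1$ and $C^1$ be their completions for the unweighted seminorms $\sum p_r(y_{k,l})$. Let $D^1$ be the algebra of those $x\in D$ for which all the seminorms $\sum_dp_r(x_d)$ are finite. Summation is a homomorphism $\cT^1\to D^1$; let $J$ be its kernel.

This homomorphism is onto. Given $x\in D^1$, choose $u_{d,i}\in\bigcup_{k-l=d}F_{k,l}$ with $p_{|d|+i}(x_d-u_{d,i})\le2^{-|d|-i}$. Placing $u_{d,0},\,u_{d,1}-u_{d,0},\dots$ at suitable distinct positions of the $d$-th diagonal gives a preimage.

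Let $C^{[m]}\subseteq C$ be the subalgebra of elements supported in $k,l\le m$. It is a closed subalgebra of both $C^1$ and $J$, and the union of the $C^{[m]}$ is dense in both. For $J$, take $y\in J$ and truncate the family $z$ from the proof of Proposition \ref{kernel}. The error in the $r$-th seminorm is at most $2\sum_{\max(k,l)>m}p_r(y_{k,l})$.

By (K1), it suffices to show that
$$\iota_0\colon\cA\to J,\qquad\iota\colon\cA\to\cT^1,\qquad D^1\to D$$
induce isomorphisms; the maps in the sequence are then identified as in Theorem \ref{main}. The Hausdorff completion of $D$ for $p_r$, with the closures of the images of $\cA,\cE,\bar\cE$, satisfies our hypotheses. Each of the algebras $\cA,J,\cT^1,D^1,D$ is the inverse limit of its counterparts for these completions. The connecting maps have dense range; for $J$ this follows from the previous paragraph. By (K2) we may assume that $D$ is a Banach algebra with isometric gauge action.

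The proof of Theorem \ref{context}, in which all sums are now finite, shows that $\cA\to C^{[m]}$ induces an isomorphism. By the continuity of Banach algebra $K$-theory under inductive limits, so do $\cA\to J$ and $\cA\to C^1$.

In $\cT_D$ and in $C$, the submultiplicative norms $\|y\|_N:=\sum(1+k+l)^N\|y_{k,l}\|$ satisfy
$$\|yy'\|_N\le2^N\big(\|y\|_N\|y'\|_0+\|y\|_0\|y'\|_N\big).$$
Applying this to $y^m\cdot y^m$ shows that they all give the same spectral radius. Hence the dense subalgebras $\cT_D\subseteq\cT^1$ and $C\subseteq C^1$ are spectrally invariant. By (K3), $K_*(\iota_C)$ is an isomorphism. The proof of Theorem \ref{toeplitz} involves only Fr\'echet $m$-algebras here, so $K_*(\cA)\cong K_*(\cT_D)\cong K_*(\cT^1)$.

Finally, let $x\in D^1$ be invertible in $D$. The function $\zeta\mapsto\gamma_\zeta(x)$ is pointwise invertible and has an absolutely convergent Fourier series. By the theorem of Bochner and Phillips \cite{BP}, its pointwise inverse has one too, that is, $x^{-1}\in D^1$. So (K3) applies to $D^1\subseteq D$.
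\end{proof}

\section{Optimality of the growth conditions}
For finite frames, Remark \ref{finite} restricts both the seminorms and the number of their elements. We show that neither restriction can be relaxed. Let $U$ be the generator of $C(\mT)$, which is the Pimsner algebra of the trivial bimodule $\mC$.

\begin{Th}\label{sharp}
Let $g,h\colon\mN\to[0,\infty)$ be increasing and subadditive, with $g(k)\ge\log(1+k)$. The following are equivalent.
\begin{enumerate}
\item The sequence \eqref{six} is exact in $HP_*$ for all $D$ with $W_g$-decay and $W_{g+h}$-growth.
\item $h(k)=O(g(k))$.
\end{enumerate}
If (ii) fails, there is a counterexample $D\subseteq C^\infty(\mT)$ with $\cA=\mC$, $\cE=\mC U$ and $HP_1(D)$ infinite dimensional. It is a self-adjoint Fr\'echet $m$-algebra, spectrally invariant in $C(\mT)$.
\end{Th}
\begin{proof}
If (ii) holds, Theorem \ref{main} applies. Assume that $\limsup h/g=\infty$. Since $h(k)\le kh(1)$ for $k\geq1$, and $g(k)/k$ converges by subadditivity, we have $g(k)=o(k)$. Starting from $N_0:=1$, we can therefore choose integers $N_1<N_2<\dots$ such that, with $L_j:=j\,g(N_j)$,
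\begin{equation}\label{choice}
h(N_j)\ge2^jL_j,\qquad N_j\ge2^jN_{j-1}L_j,\qquad g(N_j)\ge\sum_{1\le i<j}L_i.
\end{equation}
Let $\langle x\rangle$ denote the distance from $x$ to $\mZ$, and put
$$\ell(n):=\sum_{j\ge1}L_j\langle n/N_j\rangle\qquad(n\in\mZ).$$
This function is even and subadditive. Since $\sum L_j/N_j<\infty$, dominated convergence gives $\ell(n)=o(|n|)$. For $1\le k\le N_j$ we have $h(N_j)\le2(N_j/k)h(k)$. Together with \eqref{choice}, this yields
\begin{equation}\label{ell}
\ell(k)\le\sum_jL_j\min(1,k/N_j)\le2h(k),\qquad\ell(N_j)\le g(N_j)+1.
\end{equation}

Let $D$ consist of the series $x=\sum x_nU^n$ for which all the submultiplicative norms
$$p_N(x):=\sum_n|x_n|\,\eu^{N(g(|n|)+\ell(n))}$$
are finite. As the exponent is $o(|n|)$, each of the corresponding Banach algebras has spectrum $\mT$. So $D$ is spectrally invariant in $C(\mT)$. The Fourier coefficients give $W_g$-decay, and by \eqref{ell} the frames $(U^k,U^{-k})$ give $W_{g+h}$-growth. Exactness of \eqref{six} would force $\dim HP_1(D)\le1$.

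We use the normalized periodic complex $\big(\prod_mD\po(D/\mC)^{\po m},\,b+B\big)$. An invertible element $u$ defines the cycle $\ch(u)=\sum_m(-1)^mm!\,(u^{-1}\otimes u)^{\otimes(m+1)}$. For a bounded sequence $a=(a_j)$ put
$$\Gamma(a):=\sum_ja_j\,\eu^{-L_j/2}\ch(U^{N_j}).$$
By \eqref{ell}, $p_N(U^{\pm N_j})\le\eu^{N(2L_j/j+1)}$. So the series converges in each degree, and $\Gamma(a)$ is a cycle. We claim that $a_j\to0$ if $\Gamma(a)$ is a boundary. This will finish the proof, since $\ell^\infty/c_0$ is infinite dimensional.

Let $r_j(n)$ be the integer nearest to $n/N_j$, with ties rounded towards zero, and put
$$c_j(m,n):=r_j(m)+r_j(n)-r_j(m+n).$$
This is the familiar bounded Euler cocycle of a rotation. We have $|c_j|\le1$, and $c_j(m,n)=0$ if $\langle m/N_j\rangle+\langle n/N_j\rangle<1/2$. Hence
$$|c_j(m,n)|\le\eu^{-L_j}\,\eu^{2\ell(m)+2\ell(n)}.$$
The continuous normalized cochain $\beta_j(U^m,U^n):=\delta_{m+n,0}\,r_j(n)$ satisfies $\beta_j\circ B=0$ and
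$$(\beta_j\circ b)(U^k,U^m,U^n)=\delta_{k+m+n,0}\,c_j(m,n).$$
So the functionals $\eu^{L_j}\beta_j\circ b$ are equicontinuous. If $\Gamma(a)=(b+B)\eta$, then in degree one $\Gamma(a)_1=b\eta_2+B\eta_0$, and we obtain
\begin{equation}\label{small}
\sum_ia_i\,\eu^{-L_i/2}\,r_j(N_i)=\beta_j(\Gamma(a)_1)=\beta_j(b\eta_2)=O(\eu^{-L_j}).
\end{equation}
Let $j\ge3$. Then $r_j(N_i)=0$ for $i<j$, and $r_j(N_j)=1$. For $i>j$ we have $r_j(N_i)\le N_i\le\eu^{g(N_i)}\le\eu^{L_i/4}$ and $L_i\ge iL_j$. These terms therefore contribute at most $\|a\|_\infty\sum_{i\ge4}\eu^{-iL_j/4}=O(\eu^{-L_j})$. Thus \eqref{small} gives $a_j=O(\eu^{-L_j/2})$, as claimed.
\end{proof}

\begin{Cor}
Let $f\colon\mN\to[1,\infty)$ be increasing and not polynomially bounded. There is a gauge-smooth algebra $D$ as above, with $HP_1(D)$ infinite dimensional, such that $p(U^{\pm k})/f(k)$ is polynomially bounded for each $p$.
\end{Cor}
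\begin{proof}
Choose $2\le k_1<k_2<\dots$ with $\log f(k_j)\ge j^3\log k_j$ and $j\log k_j\le2^{-j}k_j$. Put
$$h(k):=\sum_jj\log(k_j)\min(1,k/k_j^2).$$
The $j$-th term is bounded in $k$. It is at most $2^{-j}$ for $k<k_j$, and at most $j^{-2}\log f(k)$ otherwise. Hence $h=o(\log f)$, whereas $h(k_j^2)\ge j\log k_j$. Apply Theorem \ref{sharp} with $g(k)=\log(1+k)$.
\end{proof}

Now let $G$ be a finite strongly connected graph whose adjacency matrix $M$ has spectral radius $\lambda>1$. The Cuntz--Krieger algebra $C^*(G)$ is generated by orthogonal vertex projections $P_v$ and by edges $s_f$, with $s_f^*s_f=P_{\mathsf s(f)}$ and $P_v=\sum_{\mathsf r(f)=v}s_fs_f^*$. Let $\cA$, $\cE$ and $\bar\cE$ be spanned by the $P_v$, the $s_f$ and the $s_f^*$. Let $d_k(x)$ be the distance from $x$ to $F_{\le k}:=\sum_{m+n\le k}F_{m,n}$. For a scale $W$ we form the usual approximation algebra
$$D_W:=\Big\{x\in C^*(G)\;\Big|\;\|x\|_\omega:=\|x\|+\sum_k\omega(k)d_k(x)<\infty\text{ for all }\omega\in W\Big\}.$$

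\begin{Th}\label{CK}
$D_W$ is a locally convex Pimsner algebra with $W$-decay. It is $W$-tame if $2^k$ is $W$-bounded. If $\det(1-M)=0$, then the sequence \eqref{six} for $D_W$ is exact in $HP^*$ if and only if $2^k$ is $W$-bounded.
\end{Th}
\begin{proof}
The product is continuous since $d_{2k}(xy)\le d_k(x)\|y\|+2\|x\|d_k(y)$. Note that
\begin{equation}\label{bernstein}
\|x\|_\omega\le(1+k\omega(k))\|x\|\qquad(x\in F_{\le k}).
\end{equation}
If $x^{(k)}\in F_{\le k}$ is a best approximation of $x\in D_W$, then
$$\|x-x^{(k)}\|_\omega\le(1+k\omega(k))d_k(x)+\sum_{m\ge k}\omega(m)d_m(x)\to0.$$
So $\bigcup F_{\le k}$ is dense. The gauge action is isometric for each norm, hence pointwise continuous.

Choose a gauge invariant conditional expectation $\Psi\colon C^*(G)\to\cA$. Summing over paths of lengths $k$ and $l$, put
$$Q_{k,l}(x):=\sum_{\mu,\nu}s_\mu\Psi(s_\mu^*xs_\nu)s_\nu^*,\qquad\rho_{k,l}:=Q_{k,l}-Q_{k-1,l-1}.$$
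The map $Q_{k,l}$ is a contractive projection onto $F_{k,l}$ that annihilates all degrees other than $k-l$. As $F_{m,n}\subseteq F_{m+1,n+1}$, the map $\rho_{k,l}$ vanishes on $F_{\le k+l-1}$. Hence $\|\rho_{k,l}(x)\|\le2d_{k+l-1}(x)$ for $k+l\ge1$. By \eqref{bernstein}, the seminorms in Definition \ref{tame} are continuous. The identity $\sum\rho_{k,l}=\id$ holds on $\bigcup F_{\le k}$ and so on $D_W$. This proves $W$-decay.

The paths of length $k$ form a frame of length $O(\lambda^k)$, with $W$-bounded seminorms by \eqref{bernstein}. If $2^k$ is $W$-bounded, then $D_W$ is therefore $W$-tame, and Theorem \ref{main} applies.

Otherwise $\lambda^k$ is not $W$-bounded. Let $\tau$ be a continuous even periodic cocycle on $D_W$, let $v$ be a vertex, and put
$$P_{k,v}:=\sum_{|\mu|=k,\ \mathsf s(\mu)=v}s_\mu s_\mu^*.$$
Since $\tau$ has finitely many components, \eqref{bernstein} shows that $|\langle\tau,P_{k,v}\rangle|$ is $W$-bounded in $k$. By the Perron--Frobenius theorem, $P_{k,v}$ is an orthogonal sum of at least $c\lambda^k$ projections, with $c>0$, and each is equivalent to $P_v$ in $D_W$. It follows that $\langle\tau,P_v\rangle=0$.

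So the restriction $HP^0(D_W)\to HP^0(\cA)$ is zero. Exactness would make its image the kernel of $1-[\cE]=1-M$, which is nonzero.
\end{proof}

The matrix $M=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ is an example. For the polynomial scale, its frames have polynomially bounded seminorms, and the sequence fails only because of their length.

\section{Application to correspondences over manifolds}
We first construct tame algebras from given coefficients. Let $\cA$ be a unital locally convex algebra. A finitely generated projective correspondence over $\cA$ is described by a homomorphism $\phi\colon\cA\to M_n(\cA)$, not necessarily unital. Let $\cI$ be a closed ideal and $\psi\colon M_n(\cA)\to\cI$ a continuous linear map with $\psi\circ\phi|_\cI=\id$. We apply $\phi$ to rectangular matrices entry by entry, and $\psi$ block by block. Seminorms extend to matrices by summing over the entries.

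\begin{Prop}\label{existence}
Suppose that $n^k$ is $W$-bounded, and that for each $p$ there are $q,\omega$ with
$$p(\phi^k(a))\le\omega(k)q(a),\qquad p(\psi^k(x))\le\omega(k)q(x)\qquad(k\in\mN,\ a\in\cA,\ x\in M_{n^k}(\cA)).$$
Then there is a $W$-tame Pimsner algebra with coefficient algebra $\cA$, covariance ideal $\cI$ and $t_ias_j=\phi(a)_{i,j}$. The hypothesis holds for the exponential scale if the topology of $\cA$ is given by seminorms for each of which $\phi$ and $\psi$ are bounded.
\end{Prop}
\begin{proof}
The last assertion follows by iteration. Put $u_k:=\phi^k(1)$ and $G_{k,l}:=u_kM_{n^k\times n^l}(\cA)u_l$. For $x\in G_{k,l}$ and $y\in G_{m,m'}$ define
$$x*y:=\phi^{m-l}(x)\,y\quad(m\ge l),\qquad x*y:=x\,\phi^{l-m}(y)\quad(l\ge m).$$
This product is associative, because it becomes the matrix product when $x$ is identified with the block matrix $\sum_{r\ge0}\phi^r(x)e_{k+r,l+r}$. By the estimate on $\phi^k$, the completion $\cT$ of $\bigoplus G_{k,l}$ for the seminorms $\|\cdot\|_{p,\omega}$ is a locally convex algebra.

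Let $\cT_\cI$ be the closed subspace of families with entries in $\cI$. Define $\Delta\colon\cT_\cI\to\cT$ and $R\colon\cT\to\cT_\cI$ by
$$\Delta(z)_{k,l}:=z_{k,l}-\phi(z_{k-1,l-1}),\qquad R(y)_{k,l}:=-\sum_{r\ge1}u_k\,\psi^r(y_{k+r,l+r})\,u_l.$$
Both maps are continuous, by the hypotheses and since the weights increase. A telescoping sum shows that $R\Delta=\id$. So the range of $\Delta$ is closed and complemented.

It is also an ideal. Let $x\in G_{k,l}$ and $z\in G_{m,m'}\cap\cT_\cI$. Then $x*\Delta(z)$ equals $\Delta(\phi^{m-l}(x)z)$ if $l\le m$ and vanishes if $l>m$. Products on the other side are symmetric.

Let $\pi\colon\cT\to D$ be the quotient map. It identifies $\Ker R$ with $D$, so $D$ is complete, $\pi$ has a continuous linear section, and $\cA=G_{0,0}\subseteq\Ker R$ embeds as a closed subalgebra. The gauge action multiplies $G_{k,l}$ by $\zeta^{k-l}$.

Let $s_{k,i}$ and $t_{k,i}$ be the images of the columns and rows of $u_k$. They are the $k$-fold products of the $s_{1,i}$ and of the $t_{1,i}$, respectively. For $x\in G_{k,l}$,
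$$\pi(x)=\sum_{i,j}s_{k,i}\,x_{i,j}\,t_{l,j},\qquad x_{i,j}=t_{k,i}\,\pi(x)\,s_{l,j}.$$
Hence $\pi(G_{k,l})$ is closed and equals $F_{k,l}$, for $\cE:=\pi(G_{1,0})$ and $\bar\cE:=\pi(G_{0,1})$. The $s_{k,i},t_{k,i}$ are frames, and they give $W$-growth by Remark \ref{finite}. The components of the section give $W$-decay. The formula for $t_ias_j$ follows from the definition of $*$.

Finally, if $a\in\cI$, then $a=\pi(\phi(a))\in F_{1,1}$. If $a\in\cA\cap F_{1,1}$, then $a-x=\Delta(z)$ for some $x\in G_{1,1}$ and $z\in\cT_\cI$, so $a=z_{0,0}\in\cI$.
\end{proof}

Let $\mathsf r,\mathsf s\colon Y\to X$ be surjective smooth coverings of closed manifolds, and let $\mathcal V\to Y$ be a smooth complex vector bundle of positive rank. The sections of $\mathcal V$ form a correspondence over $\cA=C^\infty(X)$, with left action through $\mathsf r$ and right action through $\mathsf s$. This includes arbitrary diffeomorphisms and self-coverings, finite graphs without sinks or sources, and the bimodules that define the quantum Heisenberg manifolds. Let $H^{[0]}$ and $H^{[1]}$ be the even and odd complex de Rham cohomology of $X$, and let $\mathsf s_!$ denote the transfer.

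\begin{Th}\label{manifold}
This correspondence has a Fr\'echet Pimsner algebra $D$, with $\cI=\cA$, that is tame for the exponential scale. In particular \eqref{six} is exact for $D$. With $\Theta(c):=\mathsf s_!(\ch(\mathcal V)\cup\mathsf r^*c)$ we have
$$HP_i(D)\cong\Coker\big(1-\Theta|_{H^{[i]}}\big)\oplus\Ker\big(1-\Theta|_{H^{[1-i]}}\big),\qquad i=0,1.$$
\end{Th}
\begin{proof}
Embed the bundle $\mathsf s_*\mathcal V$, whose fibre at $x$ is $\bigoplus_{\mathsf s(y)=x}\mathcal V_y$, as a direct summand of $X\times\mC^n$. Let $\phi(a)$ act by $a(\mathsf r(y))$ on $\mathcal V_y$ and by zero on the complement. For $T\in M_n(\cA)$, the normalized trace of the compression of $T(\mathsf s(y))$ to $\mathcal V_y$ is a smooth function of $y$. Let $\psi(T)$ be its average over the fibres of $\mathsf r$. Then $\psi\circ\phi=\id$, and both maps are bounded for each $C^m$-norm. So Proposition \ref{existence} and Theorem \ref{main} apply.

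By \cite{Con}, $HP_i(\cA)\cong H^{[i]}$, compatibly with the Chern character, whose image spans $H^{[i]}$. On $K^*(X)$, the homomorphism $\phi$ induces $\xi\mapsto\mathsf s_*(\mathcal V\otimes\mathsf r^*\xi)$. Since the Chern character commutes with direct images under finite coverings, $[\cE]=\Theta$ on $HP_*(\cA)$. The formula now follows from \eqref{six}.
\end{proof}

For example, take $X=Y=\mT$, $\mathsf r=\id$, $\mathsf s(\zeta)=\zeta^2$ and the trivial line bundle. Then $\Theta$ is $2$ on $H^{[0]}$ and $1$ on $H^{[1]}$, so $HP_0(D)\cong HP_1(D)\cong\mC$. Here $\cE^{\otimes k}$ has rank $2^k$, so that no frames of bounded length exist.

\end{document}
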